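\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Pr}{\operatorname*{\mathbb{P}}}
\newcommand{\E}{\operatorname*{\mathbb{E}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Recovering a String of Probabilities:\\ Short Proofs for Generalized Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{generalized trace reconstruction}, the unknown is a string of $n$ coin biases. A trace is made by flipping the coins and deleting each outcome with probability $\del$. Rivkin, Valiant, and Valiant proved that two strings at constant $\ell_\infty$ distance and $\ell_1$ distance $\Theta(\sqrt n)$ can have trace distributions within total variation distance $e^{-\Omega(\sqrt n)}$, for every $\del$ of order at least $1/\sqrt n$. We give a short proof of this theorem in two steps. Moving deletions from one end of the string to the other shifts the middle by an exactly binomial amount, and Cauchy's estimate shows that the trace hides the parity of this shift. The same proof gives the stronger bound $e^{-\Omega(\min\{\del n,\,n/\log n\})}$, whose exponent is optimal for $\del=O(1/\log n)$. We also give a short proof of their companion theorem, that random strings can be recovered in polynomial time, and extend it from $\del\le10^{-7}$ to every constant $\del<1/2$.
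\end{abstract}

\section{Introduction}

\emph{Trace reconstruction} asks for an unknown binary string, given independent copies from which bits have been deleted at random~\cite{BKKM04}. Rivkin, Valiant, and Valiant~\cite{RVV24} proposed a version in which the string is resampled from a fixed product distribution for each copy.

\begin{definition}[Generalized Trace Reconstruction~\cite{RVV24}]
Let $S=p_1,\ldots,p_n$ have entries in $[0,1]$, and let $\del\in(0,1)$ be known. To draw a \emph{trace} of $S$, sample independent bits $x_1,\ldots,x_n$ with $\E x_i=p_i$, delete each independently with probability $\del$, and output the survivors in order. The task is to estimate $S$ from independent traces.
\end{definition}

Their main result is that this task needs $e^{\Omega(\sqrt n)}$ traces in the worst case. We give a simpler proof, of the following more general statement.

\begin{theorem}\label{thm:lower}
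Let $n\ge3$ and $1\le m\le n/(200\ln n)$ be integers. There are strings $S,S'\in[0,1]^n$ with
\[
\|S-S'\|_\infty\ge\frac1{200},\qquad \frac m{100}\le\|S-S'\|_1\le\frac m5,
\]
such that for every $\del\ge10m/n$, a trace of $S$ and a trace of $S'$ have total variation distance at most $7e^{-m/4}$.
\end{theorem}

For $n$ large, the choice $m=\lfloor\sqrt n\rfloor$ is the theorem of~\cite[Theorem~2]{RVV24}: constant $\ell_\infty$ distance, $\ell_1$ distance $\Theta(\sqrt n)$, and total variation distance $e^{-\Omega(\sqrt n)}$ for all $\del\ge10/\sqrt n$. The proof also covers the particular strings used there (Corollary~\ref{cor:binomial}). The largest allowed $m$ shows that, for constant $\del$, recovery to small constant $\ell_\infty$ error or to $\ell_1$ error $o(n/\log n)$ needs $e^{\Omega(n/\log n)}$ traces.

The second result of~\cite{RVV24} is an efficient algorithm for random strings when $\del\le10^{-7}$. This too has a short proof, which allows a wider range of $\del$.

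\begin{theorem}\label{thm:upper}
Fix $\del<1/2$. There is an algorithm that, given $\eps\in(0,1)$ and traces of a uniformly random $S\in[0,1]^n$, recovers $S$ to $\ell_1$ error $\eps$ using $\poly(n,1/\eps)$ traces and time. It succeeds with probability at least $1-1/n$ over $S$, the traces, and its own random choices.
\end{theorem}

\subsection{Discussion}

The exponent in Theorem~\ref{thm:lower} is optimal for small $\del$. A trace has length $n$ and a 1 in position $i$ with probability exactly $(1-\del)^np_i$. So for $\del\le1/2$, traces of any two strings $S,S'$ have total variation distance at least $e^{-2\del n}\|S-S'\|_\infty$. Taking $m=\lfloor\del n/10\rfloor$ matches this up to the constant in the exponent, whenever $\del n$ is large and $\del\le1/(20\ln n)$. In that range, little is lost by discarding every trace that has a deletion. For constant $\del$, we do not know whether the correct exponent is $n/\log n$, $n$, or something in between.

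\subsection{Related Works}

For binary strings and constant $\del$, the best bounds at the time of~\cite{RVV24} were $\exp(\tilde O(n^{1/5}))$ and $\tilde\Omega(n^{3/2})$ traces, both due to Chase~\cite{Cha21a,Cha21b}. Burudgunte, Valiant, and Wang~\cite{BVW26} have since proved a quasipolynomial upper bound. Recent preprints give a quasipolynomial-time algorithm~\cite{OAI26a} and an $n^{\Omega(\log\log n)}$ lower bound~\cite{OAI26b}. The generalized problem is therefore much harder than the binary one. We are not aware of any proof of the $e^{\Omega(\sqrt n)}$ lower bound other than the original, or of an earlier improvement to it.

Our lower bound is closest to~\cite{RVV24}, and takes two ideas from it: splitting a smooth bump between even and odd positions, and using a random shift to turn the difference of two distributions into an alternating sum. Hiding a position between two long runs of zeros is older; see McGregor, Price, and Vorotnikova~\cite{MPV14}. Ban, Chen, Freilich, Servedio, and Sinha~\cite{BCFSS19} combined it with moment matching for mixtures of strings containing a single 1. Comparing mixtures through matching moments and polynomial approximation is a standard method in statistics (see Wu and Yang~\cite{WY19}), and Lemma~\ref{lem:parity} is an instance of it. Complex analysis has been used in trace reconstruction since~\cite{DOS17,NP17}.

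Our algorithm follows the plan of Chen, De, Lee, Servedio, and Sinha~\cite{CDLSS21} for smoothed binary strings: estimate the counts of short substrings, then extend a known window one symbol at a time. The estimator in Lemma~\ref{lem:count} is essentially their Taylor-series estimator for small $\del$; see also Mazooji and Shomorony~\cite{MS24}. We include its proof. The padding and the matching threshold $5w/12$ come from~\cite{RVV24}.

\section{Techniques}

\subsection{Lower Bound}

Let $S_e$ and $S_o$ be the even and odd parts of a smooth bump of width about $m$. If the bump is shifted by a random amount $r$, then the difference between the two trace distributions is an alternating sum over $r$.

In~\cite{RVV24}, the shift is introduced artificially, so the sum also contains the likelihoods of the deletions on each side. The sum is bounded separately for each outcome. This involves a convolution of Fourier transforms, a moment generating function for that convolution, and a log-concavity argument to get pointwise bounds. A further $\ell_{1/2}$ estimate limits the number of outcomes that matter.

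Two changes remove all of these steps. First, we find the shift inside the deletion pattern. Moving a deletion from one end to the other does not change the probability of the pattern, and it moves the middle survivors by one place. With $m$ such moves available, $r$ is exactly $\Bin(m,1/2)$ and no other factors appear (Lemma~\ref{lem:shift}). Second, we treat a whole event at once. Its probability is an entire function of the shift, so it is close to a polynomial of degree below $m$. The alternating binomial sum of such a polynomial is zero (Lemma~\ref{lem:parity}).

\subsection{Algorithms and Analysis}

We recover the $p_i$ from left to right. In a random string, the $w=O(\log(n/\eps))$ probabilities before position $i$ identify that position: their own coin flips are close to them, and the flips in any other window are far. Hence $p_i$ is essentially the expected number of places where a close window is followed by a 1. This number can be estimated from traces without aligning them. The concern raised in~\cite{RVV24} about left-to-right recovery is that errors may compound. Here they do not, because the closeness test tolerates a constant error in every earlier estimate.

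\section{Hardness for Worst-Case Strings}\label{sec:lower}

Write $[n]=\{1,\ldots,n\}$, and let $m$ be an integer with $1\le m\le n/200$. We first state the two properties of the bump that matter.

\begin{definition}\label{def:envelope}
An \emph{envelope} is an entire function $f$ such that $f(i)\in[0,1]$ for $i\in[n]$ and
\begin{equation}\label{eq:envelope}
\sum_{i=1}^n|f(i+z)|\le\frac m5\qquad\text{for all complex $z$ with }|z|\le2m.
\end{equation}
Its \emph{tail} $\tau$ is the sum of $f(i)$ over all $i\in[n]$ with $|i-n/2|\ge n/4$. The string $S_e$ equals $f(i)$ at even positions $i$ and 0 at odd positions. The string $S_o$ equals $f(i)$ at odd positions and 0 at even positions.
\end{definition}

\begin{theorem}\label{thm:detail}
For every envelope and every $\del\ge10m/n$, a trace of $S_e$ and a trace of $S_o$ have total variation distance at most $6e^{-m/4}+\tau$.
\end{theorem}

The first lemma concerns only the deletions. A \emph{pattern} is the set of positions that survive. Put $K=\lfloor n/8\rfloor$. Call the first $K$ and last $K$ survivors \emph{outer}, and the others \emph{inner}.

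\begin{lemma}\label{lem:shift}
Let $\del=10m/n$. Apart from a set of probability at most $2e^{-m/4}$, the patterns can be partitioned into classes such that, conditioned on any one class:
\begin{enumerate}
\item there are $2K$ outer survivors, all at positions $i$ with $|i-n/2|\ge n/4$;
\item the set of inner survivors is $I+r$, where $I\subseteq[n]$ is fixed and $r\sim\Bin(m,1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a pattern with at most $K$ deletions. Its outer survivors lie in the first $2K$ and last $2K$ positions, which gives property 1. For $t\in[K]$, let $a_t\ge0$ be the length of the run of deletions just before the $t$-th survivor from the left. Let $b_t\ge0$ be the length of the run just after the $t$-th survivor from the right. Call $t$ \emph{movable} if $a_t+b_t=1$. Call a pattern \emph{good} if it has at most $K$ deletions and at least $m$ movable indices.

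Exchanging $a_t$ with $b_t$, while keeping all other run lengths, preserves the number of deletions and hence the probability of the pattern. It also preserves the set of movable indices. Define the class of a good pattern to be the $2^m$ patterns obtained by making this exchange at any subset of its first $m$ movable indices. Conditioned on a class, these $m$ values $a_t$ are independent fair bits; let $r$ be their sum. Each inner survivor comes after all the runs $a_t$ and before all the runs $b_t$, so its position is a constant plus $r$. This gives property 2.

It remains to show that most patterns are good. Note that $K\ge0.12n$ and $\del\le1/20$. The number of deletions is binomial with mean $10m\le K/2$, so by Chernoff's bound it exceeds $K$ with probability at most $e^{-10m/3}$. Prescribing all the $a_t$ and $b_t$, with total at most $K$, fixes the pattern on a prefix and a disjoint suffix. This has probability $\prod_t(1-\del)^2\del^{a_t+b_t}$, the same as for independent geometric variables. So the probability of having at most $K$ deletions but fewer than $m$ movable indices is at most
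\[
\Pr\big[\Bin\big(K,\,2\del(1-\del)^2\big)<m\big].
\]
This binomial has mean at least $2m$, so Chernoff's bound gives at most $e^{-m/4}$.
\end{proof}

The second lemma says that coins whose biases follow a shifted envelope reveal almost nothing about the parity of the shift.

\begin{lemma}\label{lem:parity}
Let $f$ be an envelope, let $J\subseteq[n]$ and $A\subseteq\{0,1\}^J$, and put
\[
F(z)=\sum_{y\in A}\ \prod_{i\in J}f(i+z)^{y_i}\big(1-f(i+z)\big)^{1-y_i}.
\]
If $r\sim\Bin(m,1/2)$, then $\big|\E[(-1)^rF(r)]\big|\le2e^{-m/4}$.
\end{lemma}

\begin{proof}
The function $F$ is entire. For $|z|\le2m$, condition~\eqref{eq:envelope} gives
\[
|F(z)|\le\prod_{i\in J}\big(|f(i+z)|+|1-f(i+z)|\big)\le\prod_{i\in J}\big(1+2|f(i+z)|\big)\le e^{2m/5}.
\]
By Cauchy's estimate, $F(z)=\sum_kc_kz^k$ with $|c_k|\le e^{2m/5}(2m)^{-k}$. For $k<m$ we have
\[
\E[(-1)^rr^k]=2^{-m}\sum_{j=0}^m(-1)^j\binom mj j^k=0,
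\]
since the $m$-th finite difference of a polynomial of degree below $m$ vanishes. As $0\le r\le m$, the terms with $k\ge m$ contribute at most $\sum_{k\ge m}|c_k|m^k\le2e^{2m/5}2^{-m}\le2e^{-m/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detail}]
Further deletions cannot increase total variation distance, so assume $\del=10m/n$. Fix a set $\mathcal A$ of traces; we compare its probabilities under $S_e$ and $S_o$. The exceptional patterns of Lemma~\ref{lem:shift} contribute at most $2e^{-m/4}$ to the difference. For all other patterns, replace the outer bits of the trace by zeros. By property 1, this changes the two probabilities by at most $\tau$ in total.

Now condition on a class. The modified trace is $0^Ky\,0^K$, with $y=(y_i)_{i\in I}$. Given $r$, the bits $y_i$ are independent, with means $S_e(i+r)$ or $S_o(i+r)$ respectively. Let $I_0$ and $I_1$ be the sets of even and odd elements of $I$. Let $F_b(r)$ be the probability that $0^Ky\,0^K\in\mathcal A$ when the $y_i$ are independent with mean $f(i+r)$ for $i\in I_b$, and are zero for the other $i$.

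Under $S_e$, the probability of $\mathcal A$ given $r$ is $F_0(r)$ for even $r$ and $F_1(r)$ for odd $r$. Under $S_o$ it is the reverse. The difference, conditioned on the class, is therefore
\[
\E[(-1)^rF_0(r)]-\E[(-1)^rF_1(r)].
\]
By Lemma~\ref{lem:parity} with $J=I_0$ and $J=I_1$, this has absolute value at most $4e^{-m/4}$. Averaging over classes completes the proof.
\end{proof}

All that is left is to exhibit an envelope. For $m=\lfloor\sqrt n\rfloor$ a Gaussian would do. The familiar function $\exp(-\cosh z)$ is as easy to check and has a smaller tail.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $S=S_e$ and $S'=S_o$ for
\[
f(z)=\frac1{50}\exp\Big(-\cosh\frac{z-n/2}{2m}\Big).
\]
For $|z|\le2m$, the number $(i+z-n/2)/(2m)$ has some real part $u$ and an imaginary part $v\in[-1,1]$. Its hyperbolic cosine has real part $\cosh u\cos v\ge u^2/4$, so $|f(i+z)|\le e^{-u^2/4}/50$. As $i$ varies, the values $u$ are spaced $1/(2m)$ apart. Comparing the sum with an integral gives
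\[
\sum_{i=1}^n|f(i+z)|\le\frac1{50}\Big(1+2m\int_{\mathbb R}e^{-u^2/4}\,du\Big)=\frac{1+4\sqrt\pi\,m}{50}\le\frac m5.
\]
Thus $f$ is an envelope. Since $n/(8m)\ge25\ln n$, its tail satisfies $\tau\le n\exp(-n^{25}/2)\le e^{-m/4}$. Theorem~\ref{thm:detail} now gives the bound $7e^{-m/4}$.

Finally, $|S(i)-S'(i)|=f(i)$. These values sum to at most $m/5$. They are at least $1/200$ whenever $|i-n/2|\le m$, which holds at $2m$ or more positions.
\end{proof}

This finishes the proof of the lower bound. The detailed statement in~\cite[Theorem~5]{RVV24} concerns a binomial bump, which is simply another envelope.

\begin{corollary}\label{cor:binomial}
There is a constant $c'>0$ such that the following holds for large $n$. Let $N=n-1$ and $0\le\alpha\le c'\sqrt n$. Split the sequence $\alpha2^{-N}\binom Nj$, $0\le j\le N$, into its even and odd parts. For every $\del\ge10/\sqrt n$, traces of the two parts have total variation distance $e^{-\Omega(\sqrt n)}$.
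\end{corollary}

\begin{proof}
Let $m=\lfloor\sqrt n\rfloor$ and $\varphi(\xi)=\cos^N(\xi/2)$. The entire function
\[
g(\zeta)=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\xi)\,e^{\sqrt{-1}\,\xi\zeta}\,d\xi
\]
satisfies $g(j-N/2)=2^{-N}\binom Nj$, by the binomial theorem. On $[-\pi,\pi]$ we have $\varphi(\xi)\le e^{-N\xi^2/8}$ and $|\varphi''(\xi)|\le(N^2\xi^2+N)e^{-(N-2)\xi^2/8}$. Also $\varphi$ and $\varphi'$ vanish at $\pm\pi$. For $|\operatorname{Im}\zeta|\le2m$, bound the integral once directly and once after two integrations by parts. Rescaling $\xi$ by $\sqrt n$ gives
\[
|g(\zeta)|=O\big(\min\{1/\sqrt n,\ \sqrt n/|\zeta|^2\}\big).
\]
This sums to $O(1)$ over any translate of the integers in that strip. Hence $f(z)=\alpha g(z-1-N/2)$ is an envelope when $c'$ is small. Its tail is $e^{-\Omega(n)}$ by Hoeffding's inequality, and Theorem~\ref{thm:detail} applies.
\end{proof}

\section{Efficient Reconstruction of Random Strings}\label{sec:alg}

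We now prove Theorem~\ref{thm:upper}, measuring time in arithmetic operations. Set $\rho=1-\del$ and
\[
\eta=\frac{\eps}{48n^2},\qquad w=\Big\lceil2304\ln\frac{2n^2}{\eta^2}\Big\rceil,\qquad k=w+1,\qquad M=\frac{n+w}{(1-2\del)^k}.
\]
For fixed $\del<1/2$, both $2^k$ and $M$ are $\poly(n,1/\eps)$. For a set $U\subseteq\{0,1\}^k$ and a trace $y$, define
\[
Z_U(y)=\rho^{-k}\sum_{\substack{j_1<\cdots<j_k\\ y_{j_1}\cdots y_{j_k}\in U}}\Big(-\frac\del\rho\Big)^{j_k-j_1+1-k}.
\]
This can be computed in polynomial time by treating each word of $U$ separately, with dynamic programming over the pairs $(t,j_t)$.

\medskip
\noindent\textbf{Algorithm 1: Extend a Known Window.}
\begin{itemize}
\item Draw $p_{1-w},\ldots,p_0$ independently and uniformly from $[0,1]$, and set $\hat p_t=p_t$ for $t\le0$. Prepend a freshly simulated trace of this padding to every input trace. This produces traces of $p_{1-w},\ldots,p_n$.
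\item For $i=1,\ldots,n$:
\begin{itemize}
\item Let $B_i$ be the set of $v\in\{0,1\}^w$ within $\ell_1$ distance $5w/12$ of $(\hat p_{i-w},\ldots,\hat p_{i-1})$. Let $U_i=\{v1:v\in B_i\}$.
\item Let $\hat p_i$ be the average of $Z_{U_i}$ over $\lceil2M^2\eta^{-2}\ln(2/\eta)\rceil$ fresh padded traces.
\end{itemize}
\item Return $\hat p_1,\ldots,\hat p_n$.
\end{itemize}

The algorithm uses $\poly(n,1/\eps)$ traces and time. To analyze it, we first identify what $Z_U$ estimates.

\begin{lemma}\label{lem:count}
Let $y$ be a trace of a fixed binary string $x$ of length $n+w$. Then $|Z_U(y)|\le M$, and $\E Z_U(y)$ is the number of contiguous length-$k$ substrings of $x$, with multiplicity, that lie in $U$.
\end{lemma}

\begin{proof}
Summing over $j_1$ and the $k-1$ gaps gives $|Z_U|\le(n+w)\rho^{-k}(1-\del/\rho)^{-(k-1)}\le M$.

For the mean, index the terms of $Z_U$ by positions $i_1<\cdots<i_k$ of $x$ with $x_{i_1}\cdots x_{i_k}\in U$. Each term is a product of independent factors, one for each position from $i_1$ to $i_k$. A chosen position contributes $1/\rho$ if it survives and 0 otherwise, which has mean 1. A skipped position contributes $-\del/\rho$ if it survives and 1 otherwise, which has mean 0. So a term has mean 1 if its positions are contiguous, and mean 0 if they are not.
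\end{proof}

Next we show that windows identify their positions. Let $x_{1-w},\ldots,x_n$ be coin flips of the padded string. For $i,j\in[n]$, put $D_{ij}=\sum_{t=1}^w|x_{j-t}-p_{i-t}|$. Put $\mu_{ij}=w/3$ if $i=j$, and $\mu_{ij}=w/2$ otherwise.

\begin{lemma}\label{lem:window}
With probability at least $1-\eta$, the padded string satisfies $\Pr_x\big[|D_{ij}-\mu_{ij}|\ge w/24\big]\le\eta$ for all $i,j\in[n]$.
\end{lemma}

\begin{proof}
First regard both $p$ and $x$ as random. Then $\E|x_s-p_s|=\int_0^12p(1-p)\,dp=1/3$, and $\E|x_s-p_{s'}|=1/2$ for $s\ne s'$. Hence $\E D_{ij}=\mu_{ij}$. The sum $D_{ij}$ depends on at most $2w$ of the independent pairs $(p_s,x_s)$, and changing one pair changes it by at most 2. The bounded differences inequality~\cite{McD89} gives
\[
\Pr_{p,x}\big[|D_{ij}-\mu_{ij}|\ge w/24\big]\le2\exp\Big(-\frac{2(w/24)^2}{8w}\Big)\le\frac{\eta^2}{n^2}.
\]
Markov's inequality and a union bound over $i,j$ finish the proof.
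\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a padded string satisfying Lemma~\ref{lem:window}. By Hoeffding's inequality, each $\hat p_i$ is within $\eta$ of its mean given the earlier steps, except with probability $\eta$. Assume this holds for all $i$. The total failure probability so far is at most $(n+1)\eta\le1/n$. We show by induction that
\[
|\hat p_i-p_i|\le(n+1)\eta\le\frac{\eps}{24n},
\]
which proves the theorem.

Suppose the bound holds before step $i$, so that all earlier estimates have error at most $1/24$. Then the distance from $(x_{j-w},\ldots,x_{j-1})$ to $(\hat p_{i-w},\ldots,\hat p_{i-1})$ is within $w/24$ of $D_{ij}$. Since $w/3+w/12=5w/12=w/2-w/12$, the probability
\[
q_j=\Pr_x\big[(x_{j-w},\ldots,x_{j-1})\in B_i\big]
\]
is at least $1-\eta$ for $j=i$ and at most $\eta$ for $j\ne i$. The bit $x_j$ is independent of the window before it, so Lemma~\ref{lem:count} gives $\E Z_{U_i}=\sum_{j=1}^np_jq_j$. This is within $n\eta$ of $p_i$, and sampling adds at most $\eta$.
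\end{proof}

\begin{thebibliography}{CDLSS21}
\small

\bibitem[BCFSS19]{BCFSS19}
F.~Ban, X.~Chen, A.~Freilich, R.~A. Servedio, and S.~Sinha.
Beyond trace reconstruction: Population recovery from the deletion channel.
\emph{FOCS}, 2019. arXiv:1904.05532.

\bibitem[BKKM04]{BKKM04}
T.~Batu, S.~Kannan, S.~Khanna, and A.~McGregor.
Reconstructing strings from random traces.
\emph{SODA}, 2004.

\bibitem[BVW26]{BVW26}
A.~Burudgunte, P.~Valiant, and H.~Wang.
Quasipolynomial trace reconstruction.
arXiv:2607.04073, 2026.

\bibitem[CDLSS21]{CDLSS21}
X.~Chen, A.~De, C.~H. Lee, R.~A. Servedio, and S.~Sinha.
Polynomial-time trace reconstruction in the smoothed complexity model.
\emph{SODA}, 2021. arXiv:2008.12386.

\bibitem[Cha21a]{Cha21a}
Z.~Chase.
Separating words and trace reconstruction.
\emph{STOC}, 2021.

\bibitem[Cha21b]{Cha21b}
Z.~Chase.
New lower bounds for trace reconstruction.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2021. arXiv:1905.03031.

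\bibitem[DOS17]{DOS17}
A.~De, R.~O'Donnell, and R.~A. Servedio.
Optimal mean-based algorithms for trace reconstruction.
\emph{STOC}, 2017. arXiv:1612.03148.

\bibitem[McD89]{McD89}
C.~McDiarmid.
On the method of bounded differences.
\emph{Surveys in Combinatorics}, 1989.

\bibitem[MPV14]{MPV14}
A.~McGregor, E.~Price, and S.~Vorotnikova.
Trace reconstruction revisited.
\emph{ESA}, 2014.

\bibitem[MS24]{MS24}
K.~Mazooji and I.~Shomorony.
Substring density estimation from traces.
\emph{IEEE Trans. Inform. Theory}, 2024.

\bibitem[NP17]{NP17}
F.~Nazarov and Y.~Peres.
Trace reconstruction with $\exp(O(n^{1/3}))$ samples.
\emph{STOC}, 2017.

\bibitem[OAI26a]{OAI26a}
OpenAI.
Uniform quasipolynomial-time trace reconstruction.
Preprint, \url{github.com/openai/math}, October 2026.

\bibitem[OAI26b]{OAI26b}
OpenAI.
Quantitative lower bounds for trace reconstruction.
Preprint, \url{github.com/openai/math}, September 2026.

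\bibitem[RVV24]{RVV24}
J.~Rivkin, G.~Valiant, and P.~Valiant.
A generalized trace reconstruction problem: Recovering a string of probabilities.
arXiv:2412.00674, 2024.

\bibitem[WY19]{WY19}
Y.~Wu and P.~Yang.
Chebyshev polynomials, moment matching, and optimal estimation of the unseen.
\emph{Ann. Statist.}, 2019. arXiv:1504.01227.

\end{thebibliography}
\end{document}
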